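\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\vp}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the Ideals of $L(\ell_p)$ and $L(L_p)$ for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<1$. We show that the algebra of bounded operators on $\ell_p$ has
$2^{\fc}$ closed ideals, while the algebra of bounded operators on $L_p[0,1]$
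has exactly one nonzero proper ideal, closed or not. We also find all ideals
of operators on $L_p(\{-1,1\}^\kappa)$, for every infinite cardinal $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

The study of the ideals of $L(X)$, the algebra of bounded operators on a space
$X$, began with Calkin \cite{Ca}. He described all two-sided ideals of
$L(\ell_2)$ in terms of sequence spaces, and found that just one of the
nonzero proper ones is closed. Gohberg, Markus and Feldman \cite{GMF} extended
the latter statement to $c_0$ and to $\ell_p$, $1\le p<\infty$. On the
nonseparable versions of these spaces the closed ideals form a well ordered
chain indexed by cardinals. This is due to Gramsch \cite{Gr} and Luft
\cite{Lu} for $p=2$, and to Daws \cite{Da} in general.

For the other classical spaces the problem of finding, or at least counting,
the closed ideals (see \cite[Chapter 5]{Pi}) took much longer. New ideals of
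$L(\ell_p\oplus\ell_q)$, $1<p<q<\infty$, were found in \cite{Sc}, and a
continuum of them in \cite{SZ}. Johnson, Pisier and Schechtman \cite{JPS}
constructed a continuum of closed ideals in $L(L_1)$. Johnson and Schechtman
\cite{JS} then proved that $L(L_p)$, $1<p\ne2<\infty$, has $2^{\fc}$ closed
ideals, where $\fc$ is the cardinality of the continuum. Freeman, Schlumprecht
and Zs\'ak \cite{FSZ} obtained the same number for $\ell_p\oplus\ell_q$. No
separable space can have more.

Less is known for $0<p<1$. An example of Stiles \cite{St} shows that the
theorem of Gohberg, Markus and Feldman does not extend to this range. Kalton
\cite{Ka2} represented the operators on $L_p$ as series of weighted
composition operators, divided them into small and large ones, and proved that
$L_p$ is primary. For the Schatten classes the largest ideal was recently
identified in \cite{HSY}. As far as we know, the number of closed ideals has
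not been determined for any of the spaces $\ell_p$, $L_p$ and $H_p$ with
$p<1$. In this paper we determine it for all three. The sequence space and the
function space turn out to exchange their roles. The numbers of nonzero proper
closed ideals are
\[
\begin{array}{c|cc}
 & \ell_p & L_p[0,1]\\ \hline
1<p\ne2<\infty & 1 & 2^{\fc}\\
0<p<1 & 2^{\fc} & 1
\end{array}
\]
More precisely, Calkin's lattice of \emph{all} ideals of $L(\ell_2)$ embeds,
as an ordered set, into the lattice of \emph{closed} ideals of $L(\ell_p)$. We
do not obtain a list of all closed ideals of $L(\ell_p)$. For
$L_p(\{-1,1\}^\kappa)$ the classification is complete. The ideals form a chain
indexed by cardinals, which runs in the direction opposite to that of Gramsch
and Luft, and every ideal is closed. No infinite dimensional Banach space has
this last property, because of the ideal of finite rank operators.

Section \ref{S:2} collects the earlier results which we use. The sequence
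space is treated in Section \ref{S:3} (Theorem \ref{T:seq}), and the function
spaces in Section \ref{S:4} (Theorem \ref{T:fun}). Together they show that a
separable infinite dimensional space $L_p(\mu)$ has $3$, $7$ or $2^{\fc}$
closed ideals of operators (Corollary \ref{C:all}).

We end the introduction with some notation. From now on $0<p<1$, and scalars
are real. A \emph{$p$-Banach space} is a quasi-Banach space in which
$\|x+y\|^p\le\|x\|^p+\|y\|^p$. If $X$ and $Y$ are such spaces, then so is the
space $L(X,Y)$ of bounded operators. In particular $I+R$ is invertible when
$\|R\|<1$. An \emph{ideal} of $L(X,Y)$ is a linear subspace, not necessarily
closed, which is stable under composition with $L(Y)$ on the left and with
$L(X)$ on the right. We say that $S$ \emph{factors through} $T$ if $S=ATB$ for
some operators $A$ and $B$.

The unit vector basis of $\ell_p$ is $(e_i)$, and $Q_m$ is the projection onto
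the coordinates larger than $m$. The vectors $Te_i$ are the \emph{columns} of
$T\in L(\ell_p)$. Every bounded sequence in $\ell_p$ is the sequence of
columns of an operator. Since $\|x\|_1\le\|x\|_p$, we have
\begin{equation}\label{E:norm}
\|T\|=\sup_i\|Te_i\|_p\qquad\text{and}\qquad
\|Tx\|_1\le\|x\|_1\sup_i\|Te_i\|_1\le\|T\|\,\|x\|_1 .
\end{equation}
For $s\in c_0$ and $u>0$ we put $N_s(u)=\#\{i:|s_i|\ge u\}$.

For a set or a cardinal $\kappa$ let $\Om_\kappa=\{-1,1\}^\kappa$, with the
product $\sigma$-algebra and the uniform product probability $\mu_\kappa$.
Thus $\Om_0$ is a point, and a measurable real function on $\Om_\kappa$
depends on only countably many coordinates. If $D$ is a measurable set,
$L_p(D)$ consists of the functions in $L_p$ which vanish outside $D$. The
image of a measure $\nu$ under a map $\sigma$ is $\sigma_*\nu$.

\section{Earlier results on operators on $\ell_p$ and $L_p$}\label{S:2}

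A \emph{Calkin space} is a nonzero linear subspace $\fa$ of $c_0$ which
contains $t$ whenever $N_t\le N_s$ for some $s\in\fa$. By \cite{Ca}, passing
to singular values gives an order isomorphism between the nonzero proper
ideals of $L(\ell_2)$ and the Calkin spaces. The smallest Calkin space is
$c_{00}$ and the largest is $c_0$. If $s^1,\dots,s^m\in\fa$, $K\in\N$ and
$\delta>0$, then
\begin{equation}\label{E:calkin}
N_t(u)\le K\sum_{r=1}^mN_{s^r}(\delta u)\ \text{ for all $u>0$}
\quad\Longrightarrow\quad t\in\fa .
\end{equation}
Indeed, compare $t$ with a disjointly supported sum of $K$ copies of each
$s^r/\delta$.

As in the Banach case, the ideal $\cK$ of compact operators on $\ell_p$ is the
closure of the finite rank operators, and it is the smallest nonzero closed
ideal. Stiles \cite{St} found a copy of $\ell_p$ in $\ell_p$ which has no
infinite dimensional subspace complemented in $\ell_p$. An embedding onto this
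copy is not compact, and the identity does not factor through it. The operators
$U_t$ of Section \ref{S:3} are modelled on such embeddings.

We turn to function spaces. Let $\kappa$ and $\kappa'$ be infinite cardinals.

\begin{defn}
A \emph{series of bound $C$} is a sequence of measurable functions
$a_n:\Om_{\kappa'}\to\R$ and measurable maps
$\sigma_n:\Om_{\kappa'}\to\Om_\kappa$ for which the measures
$\nu_n=|a_n|^p\mu_{\kappa'}$ satisfy
\begin{equation}\label{E:bound}
\sum_n(\sigma_n)_*\nu_n\le C^p\mu_\kappa .
\end{equation}
We write $E_n=\{a_n\ne0\}$ and $(\sigma_n)_*\nu_n=w_n\mu_\kappa$. The series
is \emph{reduced} if there is a countable set $I\subset\kappa$ such that
$\sigma_m(s)|_I\ne\sigma_n(s)|_I$ for almost all $s\in E_m\cap E_n$, whenever
$m\ne n$.
\end{defn}

For such a series and $f\in L_p(\Om_\kappa)$ we have
$\sum_n\|a_n\,f\circ\sigma_n\|_p^p\le C^p\|f\|_p^p$. Hence
\begin{equation}\label{E:series}
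Tf=\sum_na_n\,f\circ\sigma_n
\end{equation}
converges in $L_p$, and absolutely almost everywhere, and defines an operator
with $\|T\|\le C$. The converse is Kalton's theorem.

\begin{thm}[{\cite{Ka2}, see also \cite[Chapter 8]{KPR}}]\label{T:Kalton}
If $\kappa=\kappa'=\aleph_0$, then every operator
$T:L_p(\Om_\kappa)\to L_p(\Om_{\kappa'})$ is given by a reduced series of
bound $\|T\|$.
\end{thm}

We need it without the countability assumption, and include the argument.

\begin{prop}\label{P:rep}
Theorem \ref{T:Kalton} holds for all infinite $\kappa$ and $\kappa'$.
\end{prop}

\begin{proof}
Let $I\subset\kappa$ be countably infinite. The restriction of $T$ to
$L_p(\Om_I)$ has separable range, so its values depend on a fixed countable
set of coordinates. Theorem \ref{T:Kalton} represents it by a reduced series
$(a^I_n,\sigma_n^I)$ of bound $\|T\|$. Put
\[
\tau^I_s=\sum_na^I_n(s)\delta_{\sigma^I_n(s)},\qquad
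v_I(s)=\sum_{x\in\Om_I}|\tau_s^I(\{x\})|^p=\sum_n|a_n^I(s)|^p .
\]
Then $\int v_I\le\|T\|^p$, and $\tau_s^I$ is a finite signed measure for
almost all $s$. Let $I'\supset I$ be countable. Testing on the countably many
clopen subsets of $\Om_I$, we see that $\tau_s^I$ is the projection of
$\tau_s^{I'}$ for almost all $s$. Now $|\sum b_k|^p<\sum|b_k|^p$ if the right
side is finite and at least two of the $b_k$ are nonzero. Therefore
$v_I\le v_{I'}$ almost everywhere, and equality at $s$ means that the
projection is injective on the atoms of $\tau_s^{I'}$.

The supremum of $\int v_I$ is attained, namely at the union of a maximizing
sequence. Fix such an $I$ and let $a_n=a_n^I$. For each countable
$I'\supset I$ and almost every $s$, the measure $\tau_s^{I'}$ has exactly one
atom over $\sigma_n^I(s)$ for each $n$ with $a_n(s)\neq0$. This atom has mass
$a_n(s)$, and there are no other atoms.

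Define $\sigma_n(s)|_I=\sigma_n^I(s)$. For $\xi\notin I$ let
$\sigma_n(s)(\xi)$ be the $\xi$-th coordinate of the atom of
$\tau_s^{I\cup\{\xi\}}$ over $\sigma^I_n(s)$, and let it be $1$ outside $E_n$
and on the exceptional null set. Each coordinate of $\sigma_n$ is measurable,
and so $\sigma_n$ is measurable. By the consistency under projections,
$\tau_s^{I'}=\sum_na_n(s)\delta_{\sigma_n(s)|_{I'}}$ almost everywhere, for
each countable $I'\supset I$. This gives \eqref{E:bound} with $C=\|T\|$ and
\eqref{E:series} for sets and functions depending on $I'$, and hence for all.
\end{proof}

Finally we recall Maharam's theorems (see \cite[Chapter 33]{Fr}). If $\kappa$
is infinite and $\nu\ll\mu_\kappa$ is a probability, then the measure algebras
of $\nu$ and $\mu_\kappa$ are isomorphic. In particular $L_p(D)$ is isometric
to $L_p(\Om_\kappa)$ when $\mu_\kappa(D)>0$, and it has density character
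$\kappa$. To state the relative version we need a definition.

\begin{defn}
Let $\sigma:\Om_{\kappa'}\to\Om_\kappa$ be measurable, and let
$F\subset\Om_{\kappa'}$ have positive measure. Let $d(\sigma,F)$ be the least
cardinality of a family of measurable sets which, together with the sets
$\sigma^{-1}(D)$, generates the $\sigma$-algebra of $F$ modulo null sets. We
call $F$ \emph{$\lambda$-homogeneous for $\sigma$} if $d(\sigma,F')=\lambda$
for all $F'\subset F$ of positive measure.
\end{defn}

The cardinal $d(\sigma,F)$ does not increase when $F$ shrinks. By minimizing
it we find a homogeneous subset in every set of positive measure. Thus every
measurable set is, up to a null set, a countable disjoint union of homogeneous
sets. If $F$ is $\lambda$-homogeneous, then $\lambda$ is $0$ or infinite,
since we may pass to an atom of a finite generating family.

\begin{thm}[{\cite{Ma}, \cite[\S333]{Fr}}]\label{T:Maharam}
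Let $F$ be $\lambda$-homogeneous for $\sigma$, and let $\nu$ be a finite
measure on $F$ which is equivalent to $\mu_{\kappa'}|_F$. Then there is a
measurable map $\theta:F\to\Om_\lambda$ such that
$(\sigma,\theta)_*\nu=\sigma_*\nu\otimes\mu_\lambda$, and $(\sigma,\theta)$
generates the $\sigma$-algebra of $F$ modulo null sets.
\end{thm}

\section{$2^{\fc}$ closed ideals of $L(\ell_p)$}\label{S:3}

For $T\in L(\ell_p)$ let $c(T)=(\|Te_i\|_1)_{i\in\N}$. For a Calkin space
$\fa$ let $\cJ_\fa$ be the closed ideal of $L(\ell_p)$ generated by the
operators $T$ with $c(T)\in\fa$. Here is our first main result.

\begin{thm}\label{T:seq}
Let $0<p<1$.
\begin{enumerate}
\item[(a)] $\cJ_{c_{00}}=\cK$, and $\cJ_{c_0}$ is the largest proper ideal of
$L(\ell_p)$.
\item[(b)] For Calkin spaces $\fa$ and $\fb$ we have $\cJ_\fa\subset\cJ_\fb$
if and only if $\fa\subset\fb$.
\item[(c)] Every closed ideal of $L(\ell_p)$ other than $\{0\}$ and $\cK$
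contains exactly $2^{\fc}$ closed ideals of $L(\ell_p)$.
\end{enumerate}
\end{thm}

For example, for $0<q<r<\infty$ we obtain the chain
\[
\boxed{\{0\}}\subsetneq\boxed{\cK}\subsetneq\boxed{\cJ_{\ell_q}}\subsetneq
\boxed{\cJ_{\ell_r}}\subsetneq\boxed{\cJ_{c_0}}\subsetneq\boxed{L(\ell_p)} .
\]
By (c), $\cK$ has no immediate successor. Part (a) uses compactness in
$\ell_1$ to detect complemented copies of $\ell_p$, an idea of Kalton
\cite{Ka1}.

\begin{proof}[Proof of Theorem \ref{T:seq}]
We begin with (a). The generators of $\cJ_{c_{00}}$ have finite rank, so
$\cJ_{c_{00}}=\cK$. By \eqref{E:norm}, extension from $\ell_p$ to $\ell_1$ is
a contractive unital homomorphism from $L(\ell_p)$ to $L(\ell_1)$. The
operators with compact extension therefore form a closed proper ideal
\[
\cM=\big\{T:\lim_m\sup_i\|Q_mTe_i\|_1=0\big\},
\]
which contains $\cJ_{c_0}$.

Let $T\notin\cM$. Since $\|x\|_1\le\|x\|_\infty^{1-p}\|x\|_p^p$, there are
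$\delta>0$, indices $i_k$ and distinct indices $j_k$ with
$|Te_{i_k}(j_k)|^p\ge\delta$. By Rosenthal's lemma \cite{Ro} we may pass to a
subsequence for which $\sum_{l\ne k}|Te_{i_k}(j_l)|^p\le\delta/2$ for all $k$.
The matrix $(Te_{i_k}(j_l))_{l,k}$ factors through $T$, and it is invertible
on $\ell_p$, being a small perturbation of its diagonal. So $\cM$ contains
every proper ideal.

Now let $T\in\cM$, $\|T\|\le1$ and $\vp>0$. Choose $0=m_0<m_1<\cdots$ with
$\|Q_{m_k}Te_i\|_1\le k^{-1}(\vp2^{-k})^{1/p}$ for all $i$ and all $k\ge1$.
For $k\geq0$ put $x_{ik}=(Q_{m_k}-Q_{m_{k+1}})Te_i$, and retain the pair
$(i,k)$ if $\|x_{ik}\|_p^p\ge\vp2^{-k}$. For fixed $k$ the retained vectors
$x_{ik}/\|x_{ik}\|_p$ form a bounded subset of a finite dimensional space, and
their $\ell_1$-norms are at most $1/k$ if $k\ge1$. Choose a finite
$\vp^{1/p}$-net in each of these sets. Let $S$ be an operator whose nonzero
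columns list the elements of these nets. Then $c(S)\in c_0$.

For a retained pair let $Se_{j(i,k)}$ be an element of the net which
approximates $x_{ik}/\|x_{ik}\|_p$. Put
$Be_i=\sum_k\|x_{ik}\|_p\,e_{j(i,k)}$, the sum being over the retained pairs.
Then $\|B\|\le1$ and $\|Te_i-SBe_i\|_p^p\le2\vp+\vp$ for all $i$. Hence
$T\in\cJ_{c_0}$, which proves (a).

For (b) and (c) we use the following operators. Put $\alpha=\frac1p-1>0$, and
split $\N$ into infinite sets $\N_i$, $i\in\N$. Let $t\in c_0$ with
$0\le t_i\le1$. If $t_i>0$, let $n_i=\lceil t_i^{-1/\alpha}\rceil$, let $H_i$
consist of the first $n_i$ elements of $\N_i$, and put
\[
U_te_i=n_i^{-1/p}1_{H_i}.
\]
If $t_i=0$, put $U_te_i=0$. For $t_i>0$ we have
\begin{equation}\label{E:U}
\|U_te_i\|_p=1\qquad\text{and}\qquad
2^{-\alpha}t_i\le\|U_te_i\|_1=n_i^{-\alpha}\le t_i .
\end{equation}
We have to decide which closed ideals contain $U_t$. This rests on a lower
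bound for ranks, which we establish before completing the proof.
\renewcommand{\qedsymbol}{}
\end{proof}

In \cite{Sc} and \cite{SZ} ideals are separated by averaging diagonal entries,
and the average is shown to be small by means of the flatness of the image
vectors. We also play a trace against flatness. However, the functionals
$n_i^{\alpha}1_{H_i}$, which are biorthogonal to the columns of $U_t$, are not
uniformly bounded on $\ell_p$, so their average does not survive a small
perturbation. We use instead a single coordinate from each $H_i$, chosen after
the perturbation is known.

\begin{lem}\label{L:rank}
Let $u>0$. Assume that $U_t=R+S+E$, where $R$ has finite rank,
\[
\sup_i\|Se_i\|_1\le\frac{2^{-\alpha}u}{16}\qquad\text{and}\qquad
\|E\|^p\le\frac1{16}.
\]
Then $N_t(u)\le4^{1+1/p}\|R\|\rank(R)$.
\end{lem}

\begin{cor}\label{C:count}
Let $\mathcal T$ be a set of operators $T\in L(\ell_p)$ with $c(T)\in c_0$,
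and assume that $U_t$ lies in the closed ideal generated by $\mathcal T$. Then
there are $T_1,\dots,T_m\in\mathcal T$, $K\in\N$ and $\delta>0$ such that
\[
N_t(u)\le K\sum_{r=1}^mN_{c(T_r)}(\delta u)\qquad\text{for all $u>0$.}
\]
\end{cor}

\begin{proof}
We may assume that $t\ne0$. Write $U_t=\sum_{r=1}^mA_rT_rB_r+E$, with
$T_r\in\mathcal T$, $\|B_r\|\le1$ and $\|E\|^p\le1/16$. Let $C$ bound all
$\|A_r\|$ and $\|A_rT_r\|$, and put $\delta=2^{-\alpha}/(16mC)$. Given $u>0$,
let $P_r$ be the coordinate projection onto $\{j:\|T_re_j\|_1\ge\delta u\}$.
Put
\[
R=\sum_{r=1}^mA_rT_rP_rB_r,\qquad S=\sum_{r=1}^mA_rT_r(I-P_r)B_r .
\]
By \eqref{E:norm}, $\|Se_i\|_1\le mC\delta u=2^{-\alpha}u/16$. Moreover
$\rank(R)\le\sum_rN_{c(T_r)}(\delta u)$ and $\|R\|\le m^{1/p}C$. The last
bound does not depend on $u$, so the claim follows from Lemma \ref{L:rank}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:rank}]
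Let $\Gamma=\{i:t_i\ge u\}$, and assume that $N=\#\Gamma>0$. Fix
$i\in\Gamma$. The number of $k$ with $|Ee_i(k)|>\frac14n_i^{-1/p}$ is at most
$4^pn_i/16\le n_i/4$. By \eqref{E:U} we have $n_i^\alpha\le2^\alpha/u$. So the
number of $k$ with $|Se_i(k)|>\frac14n_i^{-1/p}$ is at most
\[
4n_i^{1+\alpha}\|Se_i\|_1\le n_i/4 .
\]
Consequently the set
\[
G_i=\big\{k\in H_i:Re_i(k)\ge\tfrac12n_i^{-1/p}\big\}
\]
has at least $n_i/2$ elements.

For $j\in\Gamma$ choose $k_j\in G_j$ which minimizes
$\sum_{i\in\Gamma}|Re_i(k)|^p$ over $k\in G_j$. Consider the matrix
\[
M_{ji}=n_j^{1/p}Re_i(k_j),\qquad i,j\in\Gamma.
\]
Its rank is at most $\rank(R)$, and its diagonal entries are at least $1/2$.
Since the sets $G_j$ are disjoint,
\[
\sum_{i,j\in\Gamma}|M_{ji}|^p
\le\sum_{j\in\Gamma}\frac{n_j}{\#G_j}\sum_{k\in G_j}\sum_{i\in\Gamma}|Re_i(k)|^p
\le2N\|R\|^p .
\]
Thus the set $\Gamma'$ of those $i$ for which $\sum_j|M_{ji}|^p\le4\|R\|^p$
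has at least $N/2$ elements. Let $M'=(M_{ji})_{i,j\in\Gamma'}$. Its columns
have $\ell_1$-norm at most $4^{1/p}\|R\|$, and this bounds the moduli of its
complex eigenvalues. At most $\rank(R)$ of these eigenvalues, counted with
multiplicity, are nonzero. Therefore
\[
N/4\le\tr(M')\le4^{1/p}\|R\|\rank(R).\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T:seq}]
One implication in (b) is clear. Assume that $\cJ_\fa\subset\cJ_\fb$, and let
$t\in\fa$ with $0\le t_i\le1$. By \eqref{E:U} we have $c(U_t)\in\fa$, and so
$U_t\in\cJ_\fb$. Corollary \ref{C:count} and \eqref{E:calkin} give $t\in\fb$.
Such sequences $t$ span $\fa$, and (b) follows.

For (c), let $\cJ$ be a closed ideal containing a noncompact operator $T$. We
first find a sequence $s$ with
\begin{equation}\label{E:s}
U_s\in\cJ,\qquad s_1\le1,\qquad 0<s_{k+1}\le s_k/(k+1)\quad(k\in\N).
\end{equation}
The columns of $T$ do not form a relatively compact set, since otherwise
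$\|Q_mT\|\to0$. Take a separated sequence of columns which converges
coordinatewise, form differences, and use a gliding hump argument. This gives
a bounded sequence $(x_k)$, a number $\eta>0$, and vectors $y_k$ with finite
disjoint supports, such that $\|y_k\|_p^p\ge\eta$ and $\|Tx_k-y_k\|_p\to0$.
The operator $Y$ with columns $y_k$ differs from an element of $\cJ$ by a
compact operator, so $Y\in\cJ$.

Choose integers $n_k$ which grow so fast that $s_k=n_k^{-\alpha}$ satisfies
the inequalities in \eqref{E:s}, and
$\sum_j\lfloor2n_k|y_k(j)|^p/\eta\rfloor\ge n_k$. The set $H_k$ in the
definition of $U_s$ can then be split into sets $H_{kj}$, with $j$ in the
support of $y_k$, such that $\#H_{kj}\le2n_k|y_k(j)|^p/\eta$. For such $j$ put
\[
Ae_j=y_k(j)^{-1}n_k^{-1/p}1_{H_{kj}},
\]
and let the other columns of $A$ be zero. Then $\|A\|^p\le2/\eta$ and
$AY=U_s$. This proves \eqref{E:s}.

We finish with an almost disjoint family, as in \cite{JS} and \cite{FSZ}.
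Split $\N$ into consecutive nonempty intervals $I_m$ with
$\#I_m\ge m\sum_{l<m}\#I_l$. For $Z\subset\N$ let $s^Z$ be equal to $s$ on
$\bigcup_{m\in Z}I_m$ and to zero elsewhere. Then $U_{s^Z}$ is the product of
$U_s$ and a coordinate projection, so it lies in $\cJ$. Let $\mathcal A$ be a
family of $\fc$ infinite subsets of $\N$ with finite pairwise intersections.
For $\mathcal B\subset\mathcal A$ let $\cJ(\mathcal B)\subset\cJ$ be the
closed ideal generated by the $U_{s^Z}$, $Z\in\mathcal B$.

Suppose that $Z\in\mathcal A\setminus\mathcal B$ and
$U_{s^Z}\in\cJ(\mathcal B)$. By Corollary \ref{C:count} and \eqref{E:U} there
are $Z_1,\dots,Z_q\in\mathcal B$, $K$ and $\delta>0$ with
$N_{s^Z}(u)\le K\sum_rN_{s^{Z_r}}(\delta u)$ for all $u>0$. Choose
$m\in Z\setminus\bigcup_rZ_r$ with $m>Kq$ and $m>1/\delta$. Let $k=\max I_m$
and $u=s_k$. By \eqref{E:s} we have $s_j<\delta u$ for all $j>k$. Hence
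\[
\#I_m\le N_{s^Z}(u)\le Kq\sum_{l<m}\#I_l\le\frac{Kq}m\,\#I_m,
\]
a contradiction. So the $2^{\fc}$ ideals $\cJ(\mathcal B)$ are distinct. There
cannot be more, because $L(\ell_p)$ has cardinality $\fc$.
\end{proof}

\begin{cor}\label{C:Hp}
If a $p$-Banach space $X$ has a quotient isomorphic to $\ell_p$, then $L(X)$
has at least $2^{\fc}$ closed ideals. In particular, for the Hardy space $H_p$
of the disc, $L(H_p)$ has exactly $2^{\fc}$ closed ideals.
\end{cor}

\begin{proof}
Let $Q:X\to\ell_p$ be onto. Lifting $(e_i)$ to a bounded sequence gives
$V:\ell_p\to X$ with $QV=I$. For a closed ideal $\cJ$ of $L(\ell_p)$, the set
\[
\{T\in L(X):ATB\in\cJ\text{ for all }A\in L(X,\ell_p),\ B\in L(\ell_p,X)\}
\]
is a closed ideal of $L(X)$. It contains $VSQ$ exactly when $S\in\cJ$, and so
it determines $\cJ$. If $(z_k)$ is a uniformly separated sequence in the disc,
then $f\mapsto\big((1-|z_k|^2)^{1/p}f(z_k)\big)_k$ maps the separable space
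$H_p$ onto $\ell_p$, by \cite[Theorem 9.1]{Du}.
\end{proof}

\section{All ideals of $L(L_p)$}\label{S:4}

Let $\kappa$ be an infinite cardinal, and let $\lambda$ be $0$ or an infinite
cardinal. Consider the isometric embedding
\[
J_\lambda:L_p(\Om_\kappa)\to L_p(\Om_\kappa\times\Om_\lambda),\qquad
J_\lambda f(x,y)=f(x).
\]
Let $\cI_\lambda$ be the set of operators on $L_p(\Om_\kappa)$ which extend to
the larger space, that is,
\[
\cI_\lambda=\big\{AJ_\lambda:
A\in L\big(L_p(\Om_\kappa\times\Om_\lambda),L_p(\Om_\kappa)\big)\big\}.
\]
If $B$ is an operator between $L_p$-spaces, then $B\otimes I$, acting in the
variable $x$, has the same norm by Fubini's theorem. Since
$J_\lambda B=(B\otimes I)J_\lambda$, the set $\cI_\lambda$ is a two-sided
ideal. Our second main result says that there are no others.

\begin{thm}\label{T:fun}
Let $0<p<1$. The nonzero ideals of $L(L_p(\Om_\kappa))$ are precisely the
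$\cI_\lambda$ with $\lambda=0$ or $\aleph_0\le\lambda\le\kappa$. They are
closed and pairwise distinct. In particular, $L(L_p[0,1])$ has exactly one
nonzero proper ideal.
\end{thm}

The whole lattice is therefore
\[
\boxed{\{0\}}\subsetneq\boxed{\cI_\kappa}\subsetneq\cdots\subsetneq
\boxed{\cI_{\aleph_1}}\subsetneq\boxed{\cI_{\aleph_0}}\subsetneq
\boxed{\cI_0=L(L_p(\Om_\kappa))} .
\]
We deduce the theorem from two lemmas, and prove these afterwards.

\begin{lem}\label{L:normal}
Let $T:L_p(\Om_\kappa)\to L_p(\Om_{\kappa'})$ be a nonzero operator, where
$\kappa$ and $\kappa'$ are infinite. There is a cardinal $\lambda(T)$, equal
to $0$ or infinite, with the following properties.
\begin{enumerate}
\item[(a)] If $\lambda\le\lambda(T)$, then $T=\tilde TJ_\lambda$ for some
$\tilde T$ with $\|\tilde T\|\le\|T\|$.
\item[(b)] $J_{\lambda(T)}$ factors through $T$.
\item[(c)] $\kappa'=\max(\kappa,\lambda(T))$.
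\end{enumerate}
\end{lem}

\begin{lem}\label{L:distinct}
If $\lambda<\lambda'$, each being $0$ or infinite, then there is no operator
$A$ with $J_\lambda=AJ_{\lambda'}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T:fun}]
Let $\lambda<\lambda'\le\kappa$. Clearly $\cI_{\lambda'}\subset\cI_\lambda$.
There is an isomorphism $W$ of $L_p(\Om_\kappa\times\Om_\lambda)$ onto
$L_p(\Om_\kappa)$, and $WJ_\lambda\in\cI_\lambda\setminus\cI_{\lambda'}$ by
Lemma \ref{L:distinct}.

By Lemma \ref{L:normal}, a nonzero $T\in L(L_p(\Om_\kappa))$ has
$\lambda(T)\le\kappa$ and generates the ideal $\cI_{\lambda(T)}$. So a nonzero
ideal $\cI$ is equal to $\cI_\lambda$, where $\lambda$ is the least of the
cardinals $\lambda(T)$, $0\ne T\in\cI$.

Finally, an element $T$ of the closure of $\cI_\lambda$ can be written as
$T=\sum T_k$, with $T_k\in\cI_\lambda$ and $\sum\|T_k\|^p<\infty$. If
$T_k\neq0$, then $\cI_{\lambda(T_k)}\subset\cI_\lambda$, and so
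$\lambda(T_k)\ge\lambda$. Lemma \ref{L:normal}(a) gives
$T_k=\tilde T_kJ_\lambda$ with $\|\tilde T_k\|\le\|T_k\|$. Hence
$T=(\sum\tilde T_k)J_\lambda\in\cI_\lambda$.
\end{proof}

Step 2 of the next proof is a form of Kalton's argument that a nonzero
operator is an isomorphism on some $L_p(D)$ (see \cite[Chapter 8]{KPR}). The
additional point is that, after extension to a suitable product, the
isomorphism becomes onto.

\begin{proof}[Proof of Lemma \ref{L:normal}]
By Proposition \ref{P:rep}, $T$ is given by a reduced series $(a_m,\sigma_m)$
of bound $\|T\|$. Let $\lambda(T)$ be the least $\lambda$ for which some $E_m$
contains a set that is $\lambda$-homogeneous for $\sigma_m$.

\smallskip\noindent\emph{Step 1: extension.}
Let $\lambda\le\lambda(T)$. Let $R$ be an operator given by a series
$(b_m,\sigma_m)$ of bound $C$, where $\{b_m\ne0\}\subset E_m$. Split
$\{b_m\neq0\}$ into countably many sets which are homogeneous for $\sigma_m$.
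Each is $\lambda'$-homogeneous for some $\lambda'\ge\lambda$. Apply Theorem
\ref{T:Maharam} to the measure $|b_m|^p\mu_{\kappa'}$ on each piece, and keep
$\lambda$ of the $\lambda'$ coordinates. Putting the pieces together, we get a
measurable map $\theta_m:\Om_{\kappa'}\to\Om_\lambda$ with
\[
(\sigma_m,\theta_m)_*(|b_m|^p\mu_{\kappa'})
=(\sigma_m)_*(|b_m|^p\mu_{\kappa'})\otimes\mu_\lambda .
\]
So $\tilde Rg=\sum_mb_m\,g\circ(\sigma_m,\theta_m)$ is given by a series of
bound $C$, and $\tilde RJ_\lambda=R$. The choice $R=T$ proves (a).

\smallskip\noindent\emph{Step 2: isolating one term.}
From now on $\lambda=\lambda(T)$. Fix $n$ and a set $G\subset E_n$ which is
$\lambda$-homogeneous for $\sigma_n$. Let $h$ be the density of
$(\sigma_n)_*(\nu_n|_G)$. Since $h\ne0$ and $\sum_mw_m\le\|T\|^p$, there are
$\delta>0$ and $N\ge n$ for which
\[
D_0=\Big\{h>\delta,\ \sum_{m>N}w_m\le\delta/2\Big\}
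\]
has positive measure. Let $I$ be a countable set which witnesses that the
series is reduced. Let $\mathcal P_k$ be the partition of $\Om_\kappa$
according to the first $k$ coordinates in an enumeration of $I$. Let $G_k$ be
the set of $s\in G$ such that, for every $m\le N$ with $m\ne n$ and
$s\in E_m$, the points $\sigma_m(s)$ and $\sigma_n(s)$ lie in different cells
of $\mathcal P_k$.

The sets $G_k$ increase to $G$ up to a null set. So the densities $h_k$ of
$(\sigma_n)_*(\nu_n|_{G_k})$ increase to $h$ almost everywhere. Choose $k$ and
a cell $P\in\mathcal P_k$ for which $D=D_0\cap P\cap\{h_k>\delta\}$ has
positive measure, and put $F=G_k\cap\sigma_n^{-1}(D)$. Then
\begin{equation}\label{E:density}
(\sigma_n)_*(\nu_n|_F)=1_Dh_k\,\mu_\kappa,\qquad
\delta\le h_k\le\|T\|^p\ \text{ on }D .
\end{equation}
In particular $F$ has positive measure, and it is $\lambda$-homogeneous for
$\sigma_n$.

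Let $f\in L_p(D)$. The terms $a_m\,f\circ\sigma_m$ with $m\le N$ and $m\ne n$
vanish on $F$. Hence
\begin{equation}\label{E:split}
1_FTf=1_Fa_n\,f\circ\sigma_n+Rf ,
\end{equation}
where $R$ is given by the coefficients $b_m=1_{F\cap\sigma_m^{-1}(D)}a_m$ for
$m>N$, and $b_m=0$ otherwise. The density of
$(\sigma_m)_*(|b_m|^p\mu_{\kappa'})$ is at most $1_Dw_m$, so this series has
bound $(\delta/2)^{1/p}$.

\smallskip\noindent\emph{Step 3: inversion.}
Apply Theorem \ref{T:Maharam} to $\sigma_n$, $F$ and $\nu_n|_F$, and let
$\theta:F\to\Om_\lambda$ be the resulting map. Define
\[
V:L_p(D\times\Om_\lambda)\to L_p(F),\qquad Vg=1_Fa_n\,g\circ(\sigma_n,\theta).
\]
By \eqref{E:density} we have
$\|Vg\|_p^p=\int_{D\times\Om_\lambda}h_k(x)|g(x,y)|^p$. Thus $V$ is bounded,
and $\|Vg\|_p^p\ge\delta\|g\|_p^p$. If $\varphi\in L_p(F)$, then
$\varphi/a_n=g\circ(\sigma_n,\theta)$ almost everywhere on $F$ for some
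measurable $g$, because $(\sigma_n,\theta)$ generates the $\sigma$-algebra of
$F$. The same formula shows that the restriction of $g$ to
$D\times\Om_\lambda$ is in $L_p$. So $V$ is onto and $\|V^{-1}\|^p\le1/\delta$.
Comparing density characters gives (c).

Extend $R$ by Step 1, and restrict the extension to $L_p(D\times\Om_\lambda)$.
We get an operator $\tilde R$ with values in $L_p(F)$ and
$\|\tilde R\|^p\le\delta/2$. Therefore $W=V+\tilde R$ is also an isomorphism
of $L_p(D\times\Om_\lambda)$ onto $L_p(F)$. By \eqref{E:split},
$1_FTf=WJ_\lambda f$ for $f\in L_p(D)$. If $B$ is an isomorphism of
$L_p(\Om_\kappa)$ onto $L_p(D)$, it follows that
\[
J_\lambda=(B^{-1}\otimes I)\,W^{-1}\,1_F\,T\,B,
\]
which is (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:distinct}]
Suppose that $J_\lambda=AJ_{\lambda'}$. By Proposition \ref{P:rep}, $A$ is
given by a series with coefficients $a_m$ and maps
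$(\sigma_m,\theta_m):\Om_\kappa\times\Om_\lambda\to
\Om_\kappa\times\Om_{\lambda'}$. For each $f\in L_p(\Om_\kappa)$ we then have
\[
f(x)=\sum_ma_m(x,y)f(\sigma_m(x,y))\qquad\text{almost everywhere.}
\]
Let $I\subset\kappa$ be countable. Testing on the clopen subsets of $\Om_I$
gives $\delta_{x|_I}=\sum_ma_m(x,y)\delta_{\sigma_m(x,y)|_I}$ almost
everywhere. So the sets
\[
F_{m,I}=\{(x,y):a_m(x,y)\ne0,\ \sigma_m(x,y)|_I=x|_I\},\qquad m\in\N,
\]
cover almost all points. They decrease when $I$ grows. Taking a countable
union, we find an $I$ which minimizes the measure of $F_{m,I}$ for all $m$
simultaneously. Choose $m$ such that $F=F_{m,I}$ has positive measure. Then
$F_{m,I'}=F$ up to a null set, for every countable $I'\supset I$.

Put $\psi(x,y)=(x,\theta_m(x,y))$. A measurable set depends on countably many
coordinates. So its preimages under $\psi$ and under $(\sigma_m,\theta_m)$
agree almost everywhere on $F$. Since $a_m\ne0$ on $F$, \eqref{E:bound} gives
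\begin{equation}\label{E:nonsing}
F\cap\psi^{-1}(Z)\text{ is null for every null set }
Z\subset\Om_\kappa\times\Om_{\lambda'} .
\end{equation}

If $\lambda'=\aleph_0$, then $\lambda=0$ and $\theta_m$ is a function of $x$
alone. Its graph is measurable, is null by Fubini's theorem, and contains the
range of $\psi$. This contradicts \eqref{E:nonsing}.

Let $\lambda'$ be uncountable. Let $\chi$ be a Walsh function on
$\Om_\lambda$, that is, a finite product of coordinates. By
\eqref{E:nonsing}, the image under $\psi$ of the signed measure with density
$1_F(x,y)\chi(y)$ has a density $h_\chi\in L_1(\Om_\kappa\times\Om_{\lambda'})$.
Each $h_\chi$ depends on countably many coordinates, and there are at most
$\max(\lambda,\aleph_0)<\lambda'$ functions $\chi$. So there is a coordinate
$\xi<\lambda'$ on which no $h_\chi$ depends. For every $\chi$ and every
bounded measurable $f$ on $\Om_\kappa$,
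\[
\int_Ff(x)\chi(y)\,\theta_m(x,y)(\xi)\,d\mu_\kappa\,d\mu_\lambda
=\int f(x)z(\xi)h_\chi(x,z)\,d\mu_\kappa\,d\mu_{\lambda'}=0 .
\]
The functions $f(x)\chi(y)$ span a dense subspace of
$L_2(\Om_\kappa\times\Om_\lambda)$. So $\theta_m(x,y)(\xi)=0$ almost
everywhere on $F$. This is impossible, since its values are $\pm1$.
\end{proof}

We conclude by combining the two theorems. Let $\mu$ be a $\sigma$-finite
measure and $\Gamma$ its set of atoms. By Maharam's theorem, $L_p(\mu)$ is
isometric to the $\ell_p$-sum of $X_0=\ell_p(\Gamma)$ and of at most countably
many spaces $X_i=L_p(\Om_{\kappa_i})$, $i\ge1$. The $\kappa_i$ are distinct
infinite cardinals, which we call the \emph{types} of $\mu$.

\begin{cor}\label{C:all}
Let $0<p<1$ and let $\mu$ be $\sigma$-finite. If $\mu$ has finitely many atoms
and finitely many types, then every ideal of $L(L_p(\mu))$ is closed.
Otherwise $L(L_p(\mu))$ has at least $2^{\fc}$ closed ideals.

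If $L_p(\mu)$ is separable and infinite dimensional, then the number of closed
ideals, including $\{0\}$ and the whole algebra, is $3$, $7$ or $2^{\fc}$,
according as $\Gamma$ is empty, finite and nonempty, or infinite.
\end{cor}

\begin{proof}
For $j\ge1$ the space $X_j$ has trivial dual, so $L(X_j,X_0)=\{0\}$. By Lemma
\ref{L:normal}(c), $L(X_j,X_i)=\{0\}$ if $\kappa_j>\kappa_i$.

If $\Gamma$ is infinite, Corollary \ref{C:Hp} applies. Suppose that there are
infinitely many types, and let $P_i$ be the projection onto $X_i$. By the
preceding remarks, $T\mapsto P_iTP_i$ is multiplicative for each $i\ge1$. So
for an ultrafilter $\mathcal U$ on $\N$ the set
$\{T:\lim_{\mathcal U}\|P_iTP_i\|=0\}$ is a closed ideal. It contains the
projection $\sum_{i\in Z}P_i$ exactly when $Z\notin\mathcal U$. This gives
$2^{\fc}$ closed ideals.

In the remaining case $L_p(\mu)=X_0\oplus\dots\oplus X_m$ with
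$\dim X_0<\infty$. Every ideal is the direct sum of its corners, which are
ideals of the spaces $L(X_j,X_i)$. For $i=j\ge1$ these are closed by Theorem
\ref{T:fun}. We claim that every other corner is either $\{0\}$ or all of
$L(X_j,X_i)$. This is clear for $i=0$, and for $\kappa_j>\kappa_i$. If
$\kappa_j<\kappa_i$, then Lemma \ref{L:normal}(c) gives $\lambda(T)=\kappa_i$
for every nonzero $T\in L(X_j,X_i)$. By parts (a) and (b), any two such
operators factor through each other.

For $j=0<i$ it is enough to map a given nonzero $f\in X_i$ to a given nonzero
$g\in X_i$ by an operator. Restrict to a set $D=\{|f|\ge\delta\}$ of positive
measure and divide by $f$. Then use an isomorphism between the normalized
measure algebras of $\mu_{\kappa_i}|_D$ and $|g|^p\mu_{\kappa_i}$, and
multiply by $g$. This proves the claim, and so all ideals are closed.

It remains to count the ideals for $X_0\oplus X_1$, where $X_0=\R^d$, $d\ge1$,
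and $X_1=L_p[0,1]$. A nonzero ideal has a nonzero corner. Composing with an
operator from $X_0$ to $X_1$ if necessary, and using the claim, we see that it
contains $L(X_0,X_1)$. The latter is itself an ideal, with quotient
$L(X_0)\oplus L(X_1)$. By Theorem \ref{T:fun} this quotient has $2\cdot3$
ideals, and together with $\{0\}$ we get seven.
\end{proof}

\end{document}
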